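# A short proof of the low Mach number and vanishing vertical viscosity limit with no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masmoudi, Sun, Wang and Zhang justified the joint incompressible and vanishing vertical viscosity limit for strong solutions of the compressible Navier–Stokes equations in a slab, with no-slip walls and ill-prepared data. We give a simpler proof of their two main theorems, with the same rates and the same range of parameters. Stability follows from five $L^2$ energy estimates. It requires no time derivatives of the data and no compatibility condition beyond the no-slip condition itself.

## 1. Introduction

### 1.1 Setting

Fix $\gamma>1$, $\mu_1,\mu_2>0$ and $\Omega=\mathbb T^2_{a_1,a_2}\times(0,a_3)$, with coordinates $(x_h,z)$. For $\epsilon,\nu\in(0,1]$ consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)+\frac{\nabla\rho^\gamma}{\gamma\epsilon^2}=\mathcal Vu,\qquad u|_{\partial\Omega}=0, \tag{1.1}$$
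where $\mathcal V=\mu_1\Delta_\nu+\mu_2\nabla\operatorname{div}$ and $\Delta_\nu=\Delta_h+\nu\partial_z^2$. Put $\beta=(\gamma-1)/2$, $\rho^\beta=1+\beta\epsilon\sigma$, $U=(\sigma,u)$, and
$$LU=(\operatorname{div}u,\nabla\sigma),\qquad Q(U,U')=u\cdot\nabla U'+\beta\sigma LU',\qquad B(U,U')=Q(U,U')+Q(U',U).$$
We identify a velocity $u$ with $(0,u)$ and write $\mathcal VU=\mathcal Vu$. Then (1.1) reads $\partial_tU+\epsilon^{-1}LU+Q(U,U)=\rho^{-1}\mathcal VU$. As in [1], the residual of an approximate solution is
$$\operatorname{Res}(U)=\mathcal PU+Q(U,U),\qquad \mathcal P=\partial_t+\epsilon^{-1}L-\mathcal V .$$

Let $\phi=z(a_3-z)$, $Z=(\partial_1,\partial_2,\phi\partial_z)$ and $\delta=\sqrt{\epsilon\nu}$. We write $\|\cdot\|$ for the $L^2$ norm and $|f|_m=\|(1-\Delta_h)^{m/2}f\|$. The $H^m_{co}$ norm sums the $L^2$ norms of up to $m$ derivatives taken from $(\epsilon\partial_t,Z)$. A field is *tangent* if $u_3|_{\partial\Omega}=0$.

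The limit flow solves
$$\partial_tv+v\cdot\nabla v+\nabla\pi=\mu_1\Delta_hv,\qquad \operatorname{div}v=0,\qquad v_3|_{\partial\Omega}=0. \tag{1.2}$$

The acoustic modes are indexed by $j=(k,\pm)$, where $0\ne k\in\frac{2\pi}{a_1}\mathbb Z\times\frac{2\pi}{a_2}\mathbb Z\times\frac{\pi}{a_3}\mathbb N_0$. Let $\psi_j$ be the positive multiple of $e^{ik_h\cdot x_h}\cos k_3z$ with $\|\psi_j\|^2=\frac12$, and set
$$\lambda_j=\pm|k|,\qquad n_j=\tfrac{i}{\lambda_j}\nabla\psi_j,\qquad N_j=(\psi_j,n_j),\qquad e_j=e^{i\lambda_jt/\epsilon}.$$
On tangent fields $L$ is skew-adjoint, $LN_j=-i\lambda_jN_j$, and the $N_j$ form an orthonormal basis of $(\ker L)^\perp$. Let $\Pi_\lambda$ be the orthogonal projection on $\ker(i\lambda+L)$, and let $\Sigma=\{0\}\cup\{\lambda_j\}$. The small divisor condition of [1] is
$$|\lambda+\lambda'-\lambda''|\gtrsim(1+|\lambda|)^{-r_0}(1+|\lambda'|)^{-r_0}\qquad(\lambda,\lambda',\lambda''\in\Sigma,\ \lambda+\lambda'\neq\lambda''). \tag{1.3}$$
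It forces $r_0\ge1$, as one sees from $\lambda'=0$ and $\sqrt{n^2+c}-n=O(1/n)$.

The amplitude $W=\sum b_jN_j$ obeys the averaged equation
$$\partial_tW+\sum_jb_j\Big(\sqrt{\nu/\epsilon}\,\Gamma_jN_j+\Pi_{\lambda_j}F_j\Big)+\sum_{j,l}b_jb_l\,\Pi_{\lambda_j+\lambda_l}F_{jl}=0, \tag{1.4}$$
with $F_{jl}=\frac12B(N_j,N_l)$ and
$$F_j=F_j^0:=B((\bar\sigma,v),N_j)-\mathcal V_0N_j,\qquad \Gamma_j=\frac{c_k}{a_3}\sqrt{i\mu_1\lambda_j}\,\frac{|k_h|^2}{|k|^2}.$$
Here $\bar\sigma$ is a constant, $\mathcal V_0=\mathcal V|_{\nu=0}$, and square roots have positive real part. The normalization of $\psi_j$ gives $c_k=2$ if $k_3\neq0$ and $c_k=1$ if $k_3=0$. We call the solution $b^0$ and put $U_{osc}=\sum b^0_je_jN_j$.

### 1.2 Results

A *strong solution* has $\inf\rho>0$, $U\in C_tH^2$, $u\in L^2_tH^3$ and $\partial_tU\in L^2_tH^1$.

**Theorem 1.** *Assume (1.3). Let $\bar\sigma\in\mathbb R$, let $v(0)\in H^{11+r_0}$ be divergence free and tangent, and let $W(0)$ be real with $\sum|k|^{22+2r_0}|b_j(0)|^2<\infty$. Put*
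$$\eta=\epsilon+(\epsilon\nu)^{1/4}+\nu^{3/4}.$$
*There is $T>0$, independent of $\epsilon$ and $\nu$, such that the following holds on $[0,T]$.*

*(a) For all $\epsilon,\nu\in(0,1]$ there is $U^a$, with $u^a|_{\partial\Omega}=0$ and residual $R$, such that*
$$\|U^a\|_{L^\infty H^6_{co}}\lesssim1,\qquad \|R\|_{L^1H^3_{co}}+\delta\|\partial_zR\|_{L^1H^2_{co}}\lesssim\eta,$$
$$\|U^a-(\bar\sigma,v)-U_{osc}\|_{L^\infty L^p}\lesssim\epsilon+\nu^{\frac1{2p}}\quad(2\le p<\infty),\qquad \|\nabla_hU_{osc}\|_{L^2L^2}\lesssim\min\{1,(\epsilon/\nu)^{1/4}\}.$$

*(b) Fix $M$ and $0<\kappa<3$, and let $\nu=\epsilon^\kappa$ with $\epsilon$ small. Suppose that $U(0)\in H^2$, that $u(0)|_{\partial\Omega}=0$, and that at $t=0$, with $U^R=U-U^a$,*
$$|U^R|_2+\|\phi\partial_zu^R_h\|+\epsilon\,|(\partial_z\sigma^R,\partial_zu^R_3,\sqrt\nu\,\partial_zu^R)|_1\le M\eta,\qquad \epsilon^2\|\partial_z^2\sigma\|\le M. \tag{1.5}$$
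*Then (1.1) has a unique strong solution on $[0,T]$, and*
$$\sup_t|U^R|_2^2+\int_0^T\Big(|(\nabla_hu^R,\operatorname{div}u^R,\sqrt\nu\,\partial_zu^R)|_2^2+|\nabla\sigma^R|_1^2\Big)dt\lesssim\eta^2. \tag{1.6}$$
*In particular $\|U^R\|_{L^\infty L^2}+\sqrt\nu\,\|\nabla U^R\|_{L^2L^2}\lesssim\eta$.*

Part (b) follows from a statement about arbitrary approximate solutions. For $R=(R_\sigma,R_u)=\operatorname{Res}(U^a)$ put
$$S_1=|R|_2+\|\phi\partial_zR\|,\qquad S_2=\epsilon|R|_1+\epsilon^2|\partial_zR_\sigma|_1+\epsilon|\mathcal Vu^a|_2+\epsilon\|\phi\partial_z\mathcal Vu^a\|.$$

**Theorem 2.** *Given $M$ and $T$, there is $c_0>0$ with the following property. Let $\Lambda=\max(\nu^{-1/4},\epsilon^2/\nu)$, and let $\eta$ be any number with $\epsilon\le\eta\le c_0/\Lambda$. Let $U^a$ have the regularity of a strong solution on $[0,T]$, with $u^a|_{\partial\Omega}=0$ and*
$$\sum_{|\alpha|\le3}\|Z^\alpha U^a\|_{L^\infty_{t,x}}+\sum_{|\alpha|\le2}\|Z^\alpha(\partial_z\sigma^a,\partial_zu_3^a,\delta\partial_zu^a)\|_{L^\infty_{t,x}}\le M, \tag{H1}$$
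$$\|S_1\|_{L^1_t}+\|S_2\|_{L^2_t}\le M\eta. \tag{H2}$$
*Then all $H^2$ no-slip data satisfying (1.5) generate a unique strong solution on $[0,T]$, and (1.6) holds.*

### 1.3 Previous results and what is new

Desjardins, Grenier, Lions and Masmoudi [2] proved the damping of acoustic waves by no-slip walls for weak solutions. For strong solutions with ill-prepared data, slip conditions are treated in [3, 4] and recently in [5]. The recent no-slip result [6] concerns well-prepared data. Tao [7] treated vanishing vertical viscosity for incompressible flow. Parts (a) and (b) of Theorem 1 are Theorems 1.1 and 1.2 of Masmoudi, Sun, Wang and Zhang [1], whose proof is the only one I know.

The stability proof in [1] propagates more than twenty weighted norms, with up to three conormal derivatives and two time derivatives. It also uses a boundary condition for the vorticity and a Lagrangian $L^\infty$ estimate. Three observations remove all of this.

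1. In the variable $\log\rho$, the weight $\rho$ makes the transport term disappear from the energy identities.
2. The dangerous term $u_3^R\partial_zu^R$ can be estimated by sharing the weight $\phi^{1/2}$ between its factors. The vorticity is then needed only in a weighted $L^2$ norm, which has no boundary terms.
3. Every nonlinear term loses at most the single factor $\Lambda$.

In the construction of $U^a$, our Prandtl equation contains no small parameter and no oscillation. One resolvent lemma replaces the computation of resonant sets, and time averaging supplies the time regularity.

Two remarks on the comparison with [1] are needed.

- **Hypotheses.** The first condition in (1.5) is part of the initial norm of [1]. The second is weaker than the bound on $\partial_z^2\sigma^R$ used in [1, §§4.2, 4.6]. We drop the condition $\partial_tu(0)|_{\partial\Omega}=0$. Under the hypotheses of [1] we also recover its class $C_tH^2_{co}$ (Remark 3). The introduction of [1] writes $\mu_1\nu+\mu_2>0$, but its Lemma 4.1 uses $\mu_2>0$ to control $\operatorname{div}u^R$ uniformly. We assume the same.
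- **The approximate solution.** Our correctors differ from those of [1]. Theorem 2 does not depend on this choice, and (H1)–(H2) are among the bounds on $U^a$ used in [1].

No result of [1] is used below.

### 1.4 Classical facts used

**(F1)** For fixed $\epsilon,\nu$, no-slip data in $H^2$ with positive density generate a unique local strong solution. It continues as long as $\|(\rho,u)\|_{H^2}+\|1/\rho\|_\infty$ stays bounded. This is the standard local theory [8], which uses only that $-\mathcal V$ is symmetric, coercive and has elliptic regularity.

**(F2)** For $m\ge3$, (1.2) is locally well posed in $H^m$. Its linearization at $v\in L^\infty_tH^{m+1}$, with zero data and a force in $L^2_tH^m$, has a tangent divergence-free solution in $L^\infty_tH^m$. This is the Euler theory [9]: the extra term $\Delta_h$ commutes with derivatives and with the Leray projection, and is nonpositive on $H^m$.

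Neither fact involves a singular limit, and both are also taken as standard in [1].

## 2. Proof of Theorem 2

Constants may depend on $M$ and $T$. In this section $\partial^\alpha$ denotes a horizontal derivative. The hypotheses imply $\epsilon\le c_0$ and $\epsilon^3\le\nu$.

### 2.1 Equations and norms

Let $s=\epsilon^{-1}\log\rho=(\beta\epsilon)^{-1}\log(1+\beta\epsilon\sigma)$, and define $s^a$ from $\sigma^a$ in the same way. Then $s^a$ obeys the bounds (H1), up to a constant. Put
$$q=s-s^a,\qquad y=u-u^a,\qquad \omega=\partial_zy_h-\nabla_hy_3,\qquad D_t=\partial_t+u\cdot\nabla .$$
Subtracting the equations gives
$$D_tq+\epsilon^{-1}\operatorname{div}y=-y\cdot\nabla s^a-\tilde R, \tag{2.1}$$
$$D_ty+\epsilon^{-1}\nabla q+\nabla h=\rho^{-1}\mathcal Vu-\mathcal Vu^a-y\cdot\nabla u^a-R_u, \tag{2.2}$$
where
$$\tilde R=\frac{R_\sigma}{1+\beta\epsilon\sigma^a},\qquad h=H(s)-H(s^a),\qquad H(s)=\frac{e^{2\beta\epsilon s}-1-2\beta\epsilon s}{2\beta\epsilon^2}.$$
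We use the identity $\frac d{dt}\int\rho|f|^2=2\int\rho f\cdot D_tf$. For second derivatives of the density it is justified by Friedrichs' commutator lemma, since $u\in L^2_tW^{1,\infty}$. For $\partial^\alpha y$ it holds in the $H^{-1},H^1_0$ duality.

Define
$$E=\epsilon+|(q,y)|_2+\|\phi\omega\|+\epsilon|(\partial_zq,\partial_zy_3,\sqrt\nu\,\partial_zy)|_1,$$
$$D_1=|(\nabla_hy,\partial_zy_3,\sqrt\nu\,\partial_zy)|_2,\quad D_2=\|(\nabla_h,\sqrt\nu\,\partial_z)(\phi\omega)\|,\quad D_3=\epsilon|\partial_ty|_1,\quad D_4=|\partial_zq|_1,$$
$$D=E+S_2+D_1+D_2+D_4+\epsilon|\mathcal Vy|_1 .$$
Let $\mathfrak a(y)=-\int\mathcal Vy\cdot y$. Since $\mu_2>0$, we have $\sum_{|\alpha|\le2}\mathfrak a(\partial^\alpha y)\approx D_1^2$.

We work on a time interval on which
$$\Lambda\big(\sup E+\|D\|_{L^2_t}\big)\le c_*, \tag{2.3}$$
with $c_*$ a small constant. Then $\vartheta=\sqrt\epsilon+\Lambda E$ is small. All error terms will be bounded by
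$$\mathcal N=KED+\vartheta D^2+S_1E+S_2^2,\qquad K=1+\epsilon\|\partial_z^2s\|.$$

### 2.2 Product estimates

Let $[f]_m=\sup_z\|f(\cdot,z)\|_{W^{m,4}(\mathbb T^2)}$. The trace inequality, the embeddings $H^{1/2}(\mathbb T^2)\subset L^4$ and $W^{1,4}(\mathbb T^2)\subset L^\infty$, and Hölder's inequality give the usual anisotropic estimates (cf. [10]):
$$[f]_m^2\lesssim|f|_{m+1}\big(|f|_m+|\partial_zf|_m\big),\quad \|f\|_\infty\lesssim[f]_1,\quad \|fg\|\lesssim[f]_0|g|_1,\quad |fg|_1\lesssim[f]_1|g|_1. \tag{2.4}$$
We use them freely, together with Hardy's inequality $|y_3/\phi|_m\lesssim|\partial_zy_3|_m$ and its $L^\infty$ version for $u^a_3$.

The definitions of $D$, $\omega$ and $\mathcal V$, and (H1), give
$$|\phi\partial_zy|_1+\|\phi(\mathcal Vy)_h\|+\epsilon|\mathcal Vu|_1+\epsilon\nu|\partial_z^2(y_h,u_h)|_1\lesssim D,\qquad \epsilon|\partial_z^2y_3|_1\lesssim(1+\epsilon\nu^{-1/2})D.$$
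Insert these in (2.4) and use $\epsilon^3\le\nu$. We get
$$[y]_2+[\phi\omega]_0+\epsilon[\partial_zy_3]_1+\epsilon^2[\partial_zy_h]_1\lesssim\Lambda D,\qquad [q]_1+[y_3]_2\lesssim D,\qquad \sqrt\epsilon\,[q]_1\lesssim E. \tag{2.5}$$
For example, $\epsilon^4[\partial_zy_h]_1^2\lesssim\epsilon^4\nu^{-1/2}(\epsilon\nu)^{-1}D^2\le\nu^{-1/2}D^2$. It follows that $[\rho^p-1]_1\lesssim\sqrt\epsilon$ for each fixed $p$. Hence $\frac12\le\rho\le2$. Also $\|\rho-1\|_\infty\lesssim\epsilon(1+D)$.

The key product estimate is
$$\|\nabla_h^my_3\;\nabla_h^n\partial_zy\|\lesssim\Lambda D\,|\partial_zy_3|_{m+n}\qquad(n\le1,\ m+n\le2). \tag{2.6}$$
Indeed, for fixed $z$ the $L^2(\mathbb T^2)$ norm of the product is at most $C\|y_3\|_{H^{m+n}}\|\partial_zy\|_{H^{3/2}}$. By Cauchy–Schwarz,
$$\|y_3(\cdot,z)\|_{H^{m+n}}\lesssim\phi^{1/2}|\partial_zy_3|_{m+n},\qquad |\phi^{1/2}\partial_zy|_{3/2}^2\le|\phi\partial_zy|_1|\partial_zy|_2\lesssim\nu^{-1/2}D^2 .$$
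This proves (2.6).

### 2.3 Five energy estimates

**Step 1: horizontal derivatives.** Apply $\partial^\alpha$, $|\alpha|\le2$, to (2.1)–(2.2), and test with $\rho\,\partial^\alpha(q,y)$. The residuals contribute $O(S_1E)$.

*Transport.* By (H1) and Hardy's inequality,
$$\|[\partial^\alpha,u^a\cdot\nabla](q,y)\|+|y\cdot\nabla(s^a,u^a)|_2\lesssim D.$$
In $[\partial^\alpha,y\cdot\nabla](q,y)$, the terms containing $\partial_zy$ are $O(\Lambda D^2)$ in $L^2$ by (2.6). The others are bounded by $[y]_2|(\nabla q,\nabla_hy)|_1\lesssim\Lambda D^2$. The test function has norm $O(E)$, so the contribution is $O(\mathcal N)$.

*Pressure.* The two singular terms add up to
$$\epsilon^{-1}\int\rho\operatorname{div}(\partial^\alpha q\,\partial^\alpha y)=-\int\rho\,\partial^\alpha q\,\nabla s\cdot\partial^\alpha y,$$
and $\|\nabla s\cdot\partial^\alpha y\|\lesssim E+\Lambda D|\nabla q|_1$. So they are $O(\mathcal N)$.

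Since $|H'(s)|\lesssim|s|$ and $H'',H'''$ are bounded, $|h|_2\lesssim(1+[q]_1)E$. Therefore
$$\Big|\int\rho\nabla\partial^\alpha h\cdot\partial^\alpha y\Big|\lesssim|h|_2\,\|\operatorname{div}\partial^\alpha y+\epsilon\nabla s\cdot\partial^\alpha y\|\lesssim(1+D)ED\lesssim\mathcal N.$$

*Viscosity.* For any constant-coefficient differential operator $\mathcal D$,
$$\rho\,\mathcal D(\rho^{-1}\mathcal Vu-\mathcal Vu^a)=\mathcal D\mathcal Vy+(1-\rho)\mathcal D\mathcal Vu^a+\rho[\mathcal D,\rho^{-1}]\mathcal Vu. \tag{2.7}$$
Take $\mathcal D=\partial^\alpha$. The first term yields $-\mathfrak a(\partial^\alpha y)$, and the second has norm $\lesssim(1+D)S_2$. With $G=\epsilon\mathcal Vu$, the third is bounded pointwise by a constant times
$$(1+|\nabla_hq|)(|G|+|\nabla_hG|)+(|\nabla_h^2q|+\epsilon|\nabla_hq|^2)|G|.$$
Since $\|\epsilon|\nabla_hq|^2\|\lesssim\epsilon[q]_1|q|_2\lesssim E$, its pairing with $\partial^\alpha y$ is $\lesssim E(1+[y]_2)|G|_1\lesssim\mathcal N$.

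Thus $I_1=\sum_{|\alpha|\le2}\int\rho|\partial^\alpha(q,y)|^2$ satisfies
$$\dot I_1+cD_1^2\lesssim\mathcal N. \tag{2.8}$$

**Step 2: weighted vorticity.** Let $\mathcal Cf=\partial_zf_h-\nabla_hf_3$. This operator annihilates gradients. Apply $\phi\,\mathcal C$ to (2.2) and test with $\rho\phi\omega$. We have
$$D_t(\phi\omega)-\phi\,\mathcal CD_ty=\phi'u_3\omega-\phi\,\partial_zu\cdot\nabla y_h+\phi\,\nabla_hu\cdot\nabla y_3 .$$
Split $u=u^a+y$. The part with $u^a$ is $O(D)$ in $L^2$, as is $\phi\,\mathcal C(y\cdot\nabla u^a)$. In the part with $y$, each term is, up to a bounded coefficient, a factor $\phi\omega$ or $\nabla_hy$ times a factor $\nabla_hy$, $\partial_zy_3$ or $y_3/\phi$. It is $O(\Lambda D^2)$ in $L^2$ by (2.4)–(2.5).

Use (2.7) with $\mathcal D=\mathcal C$. Its first term gives
$$\mu_1\int\phi^2\omega\cdot\Delta_\nu\omega=-\mu_1D_2^2+\mu_1\nu\|\phi'\omega\|^2 .$$
Its second term and the residual are treated as in Step 1. Its third term, multiplied by $\phi$, is $\phi(G_3\nabla_hs-G_h\partial_zs)$.

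The parts of this containing $s^a$ or $\nabla_hq$ have norm $\lesssim D+D^2$. So does $\epsilon\phi(\mathcal Vu^a)_h\partial_zq$, because $\epsilon\phi(\mathcal Vu^a)_h$ is bounded by (H1). The remaining part contributes at most
$$C\|\phi(\mathcal Vy)_h\|\,[\phi\omega]_0\,|\epsilon\partial_zq|_1\lesssim\Lambda ED^2 .$$
Hence $I_2=\int\rho|\phi\omega|^2$ satisfies
$$\dot I_2+cD_2^2\lesssim D_1^2+\mathcal N. \tag{2.9}$$

**Step 3: acceleration.** Write (2.1)–(2.2) as
$$\epsilon\partial_tq+\operatorname{div}y=g_0,\qquad \epsilon\partial_ty+\nabla q-\epsilon\mathcal Vy=g, \tag{2.10}$$
where
$$g_0=-\epsilon(u\cdot\nabla q+y\cdot\nabla s^a+\tilde R),\qquad g=(\rho^{-1}-1)G-\epsilon(u\cdot\nabla y+y\cdot\nabla u^a+\nabla h+R_u).$$
We claim that
$$|g_0|_1+|g|_1\lesssim\vartheta D+S_2. \tag{2.11}$$
The linear transport terms are $O(\epsilon D)$. The term $\epsilon y_3\partial_zy$ is $O(\Lambda ED)$ by (2.6). The other quadratic transport terms are bounded by $[y]_1\,\epsilon|(\nabla q,\nabla_hy)|_1\lesssim\Lambda ED$. Finally, $(\rho^{-1}-1)G$ and
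$$\epsilon\nabla h=(e^{2\beta\epsilon s}-1)\nabla q+(e^{2\beta\epsilon s}-e^{2\beta\epsilon s^a})\nabla s^a$$
are $O(\sqrt\epsilon D)$. This proves (2.11).

Solving (2.10) for $\epsilon\mathcal Vy$ and absorbing $\vartheta D$, we find
$$D\lesssim E+S_2+D_1+D_2+D_3+D_4. \tag{2.12}$$

Apply $\partial^\alpha$, $|\alpha|\le1$, to the second equation in (2.10), and test with $\epsilon\partial_t\partial^\alpha y$. As in [11], move the time derivative in the pressure term:
$$\int\nabla q\cdot\epsilon\partial_ty=-\epsilon\frac d{dt}\int q\operatorname{div}y+\int(g_0-\operatorname{div}y)\operatorname{div}y .$$
The same identity holds with $\partial^\alpha$ inserted. For
$$I_3=\sum_{|\alpha|\le1}\Big(\epsilon^2\mathfrak a(\partial^\alpha y)-2\epsilon\int\partial^\alpha q\operatorname{div}\partial^\alpha y\Big)$$
we obtain
$$\dot I_3+cD_3^2\lesssim D_1^2+\mathcal N. \tag{2.13}$$

**Step 4: normal derivative of the density.** We use the device of Matsumura and Nishida [12]. Put $\mu=\mu_2+\mu_1\nu$ and $\xi(y)=\mu_1(\Delta_hy_3-\nu\partial_z\operatorname{div}_hy_h)$. Then $(\mathcal Vy)_3=\mu\partial_z\operatorname{div}y+\xi(y)$. Eliminating $\operatorname{div}y$ by (2.1) gives
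$$(\mu\epsilon^2D_t+1)\partial_zq=-\epsilon\partial_ty_3+g_3+\epsilon\xi(y)-\mu\epsilon^2\big(\partial_zu\cdot\nabla q+\partial_z(y\cdot\nabla s^a+\tilde R)\big).$$
By (H1), (2.5) and $\epsilon^2\le\delta$,
$$\epsilon^2|\partial_zu\cdot\nabla q|_1\lesssim(1+\Lambda D)E,\qquad \epsilon^2|\partial_z(y\cdot\nabla s^a)|_1\lesssim\epsilon^2\nu^{-1/2}D\le\sqrt\epsilon D .$$
So the right side of the equation has $|\cdot|_1$ norm $\lesssim D_3+E+\vartheta D+S_2$.

Apply $\partial^\alpha$, $|\alpha|\le1$, and test with $\rho\,\partial^\alpha\partial_zq$. In the commutator with $D_t$, write $\partial_z^2q=\partial_z^2s-\partial_z^2s^a$. Its contribution is then at most a constant times
$$\epsilon^2D_4\Big(\|\nabla_hu_h\|_\infty D_4+\|\nabla_hu_3\|_\infty\|\partial_z^2s\|+\|\nabla_hu_3/\phi\|\Big)\lesssim(1+\Lambda D)E^2+\epsilon D_4(1+D)K .$$
This is $O(\mathcal N)$, because $\epsilon\le E$ and $\epsilon D_4\le E$. Hence $I_4=\epsilon^2\sum_{|\alpha|\le1}\int\rho|\partial^\alpha\partial_zq|^2$ satisfies
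$$\dot I_4+cD_4^2\lesssim D_3^2+\mathcal N. \tag{2.14}$$

**Step 5: the coefficient $K$.** We show that
$$\epsilon^2\sup\|\partial_z^2\rho\|^2+\int K^2dt\lesssim1. \tag{2.15}$$
No smallness is needed here, so we work with the solution itself. Let $\tau=1/\rho$ and $e=u_3-\mu\partial_z\tau$, an effective velocity in the spirit of [13]. The identity $D_t\tau=\tau\operatorname{div}u$ and the vertical momentum equation give
$$D_te-\epsilon^{-2}\rho^\gamma\partial_z\tau=\Phi:=\tau\xi(u)+\mu(\partial_zu_h\cdot\nabla_h\tau-\partial_z\tau\operatorname{div}_hu_h).$$
Differentiating in $z$ yields
$$(\epsilon^2D_t+\mu^{-1}\rho^\gamma)\partial_ze=\mu^{-1}\rho^\gamma\partial_zu_3-\gamma\rho^{\gamma+1}(\partial_z\tau)^2+\epsilon^2(\partial_z\Phi-\partial_zu\cdot\nabla e). \tag{2.16}$$

Put $A=1+\Lambda D$ and $J=1+\epsilon\|\partial_ze\|$. By (H1) and §2.2,
$$[u]_2+\|\partial_zu_3\|+\epsilon[\partial_zu_3]_1+\epsilon^2[\partial_zu_h]_1+\epsilon\|\xi(u)\|_{H^1}\lesssim A,$$
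$$|\nabla\tau|_1\lesssim\min(1,\epsilon A),\qquad \|\nabla_he\|\lesssim1,\qquad \epsilon\|\partial_z^2\tau\|+\epsilon[\partial_z\tau]_0\lesssim J .$$
Together with (2.4), these bound each term on the right of (2.16) by $CAJ$ in $L^2$, with one exception. For instance, $\|(\partial_z\tau)^2\|\lesssim[\partial_z\tau]_0|\partial_z\tau|_1\lesssim AJ$. The exception is
$$\epsilon^2\|\partial_z^2u_h\cdot\nabla_h\tau\|\lesssim\epsilon^2|\partial_z^2u_h|_1[\nabla_h\tau]_0\lesssim\frac\epsilon\nu D\,(\epsilon+\sqrt\epsilon E)\le(\Lambda+\Lambda^2E)D\lesssim A .$$
Testing (2.16) with $\rho\,\partial_ze$ therefore gives
$$\epsilon^2\frac d{dt}\int\rho|\partial_ze|^2+c\|\partial_ze\|^2\lesssim A^2\big(1+\epsilon^2\|\partial_ze\|^2\big).$$

If $f$ is any of $\rho$, $\tau$, $\epsilon s$, $\epsilon\sigma$, then $\|(\partial_zf)^2\|\lesssim[\partial_zf]_0|\partial_zf|_1\lesssim1+\|\partial_z^2f\|$. By the chain rule, the four quantities $1+\|\partial_z^2f\|$ are comparable. In particular $J(0)\lesssim1$ by (1.5), and $K\lesssim A+\|\partial_ze\|$. Since $\int A^2dt\lesssim1$, Gronwall's lemma proves (2.15).

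### 2.4 Conclusion

For a small constant $c_1$, the functional
$$\mathcal E=\epsilon^2+I_1+c_1(I_2+I_3)+c_1^2I_4$$
is comparable to $E^2$. Add (2.8), (2.9), (2.13) and (2.14) with these weights, use (2.12), and absorb $\vartheta D^2$. The result is
$$\dot{\mathcal E}+cD^2\lesssim(K^2+\eta^{-1}S_1)\,\mathcal E+\eta S_1+S_2^2 .$$

To pass between $q$ and $\sigma^R$, put $f=\sigma^R/(1+\beta\epsilon\sigma^a)$. Then $1+\beta\epsilon f=e^{\beta\epsilon q}$ and $\nabla f=(1+\beta\epsilon f)\nabla q$. By (2.4) and (1.5), $\epsilon[f]_1\lesssim\sqrt\epsilon\,\eta$ at $t=0$, and so $E(0)\lesssim\eta$.

Gronwall's lemma, (H2) and (2.15) now give
$$\sup E+\|D\|_{L^2_t}\le C\eta .$$
If $Cc_0<c_*/2$, this improves (2.3). By continuity it holds as long as the solution exists in $[0,T]$. The relation between $f$ and $q$ turns it into (1.6).

It remains to check the criterion in (F1). Constants may now depend on $\epsilon$ and $\nu$. We have bounded $\rho^{\pm1}$ in $L^\infty_tH^2$ and $u$ in $L^\infty_tH^1\cap L^2_tH^2$. Hence $\rho_t$ is bounded in $L^\infty_tL^2$. Differentiate the momentum equation in time and test with $u_t$:
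$$\frac d{dt}\int\rho|u_t|^2+c\|\nabla u_t\|^2\lesssim\|u_t\|_{L^4}^2+(1+\|u\|_{H^2})\|\nabla u_t\| .$$
Since $\|u_t\|_{L^4}^2\lesssim\|u_t\|^{1/2}\|\nabla u_t\|^{3/2}$, the norm $\|u_t\|$ stays bounded. Elliptic regularity gives $\|u\|_{H^2}\lesssim1+\|u\|_{L^6}\|\nabla u\|_{L^3}\lesssim1+\|u\|_{H^2}^{1/2}$. So the solution extends to $[0,T]$. ∎

**Remark 3.** Under the hypotheses of [1], one also has $u_t(0)\in H^2\cap H^1_0$. Now $u_t$ solves the linear Dirichlet problem
$$(\rho\partial_t-\mathcal V)u_t=f:=-\rho_tu_t-\partial_t\big(\rho u\cdot\nabla u+\nabla\rho^\gamma/(\gamma\epsilon^2)\big)\in L^2_tL^2 .$$
Linear parabolic regularity gives $u_t\in C_tH^1$ and $u_{tt}\in L^2_tL^2$. Then $\rho_{tt}\in C_tL^2$ and $f_t\in L^2_tH^{-1}$, whence $u_{tt}\in C_tL^2$. Thus $U\in C_tH^2_{co}$, time derivatives included.

## 3. Proof of Theorem 1

We may take $\epsilon$ and $\nu$ small. Otherwise $U^a=0$ will do, since the bounds on $U_{osc}$ in §3.4 need no smallness. Boundary terms are written for the wall $z=0$. The corresponding terms for $z=a_3$ are always understood to be added.

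### 3.1 Tools

**Negligible terms.** Consider products of at most three of the fields $\epsilon\partial_t,Z,\delta\partial_z$, with $\delta\partial_z$ used at most once. Call $f$ *bounded* if all these derivatives of $f$ are $O(1)$ in $L^\infty_{t,x}$. Call $f$ *negligible*, and write $f\equiv0$, if they are $O(\eta)$ in $L^2_{t,x}$.

The *jet* of $U$ is $(U,ZU,\partial_z\sigma,\partial_zu_3)$. Writing $u_3\partial_z=(u_3/\phi)\,\phi\partial_z$ and using Hardy's inequality gives the following rule.

**(R1)** If $U$ and $U'$ are tangent, and one has a bounded jet and the other a negligible jet, then $Q(U,U')\equiv0$.

For a profile $f(t,x_h,\theta)$, put $f^\ell=f(t,x_h,z/\ell)$. Then $\|f^\ell\|\le\ell^{1/2}\|f\|$, and $z\partial_z$ acts as $\theta\partial_\theta$. Smooth decaying profiles at scale $\ell=\delta$ are therefore negligible. At scale $\ell=\sqrt\nu$ we have $\delta\partial_z=\sqrt\epsilon\,\partial_\theta$, which gives a second rule.

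**(R2)** $f^{\sqrt\nu}\equiv0$ if $f=O(\sqrt\epsilon+\sqrt\nu)$ and $\partial_\theta f=O(1)$ in $L^2$, with three and two conormal derivatives respectively.

Note that $\eta\lesssim\sqrt\epsilon+\sqrt\nu$.

**Lifts.** Fix $\chi\in C_c^\infty([0,a_3/2))$ equal to $1$ near $0$. For a horizontal vector $\Psi$, the field $\operatorname{rot}\Psi=(\partial_z\Psi,-\operatorname{div}_h\Psi)$ is divergence free. Put
$$\mathcal Bf=\operatorname{rot}\Big(\sqrt\nu\,\chi\int_0^{z/\sqrt\nu}f\,d\theta\Big),\qquad \mathcal Jf=\operatorname{rot}\Big(\chi\int_0^\infty f\,d\theta\Big),\qquad \mathcal K_\ell U=\operatorname{rot}\big(z\chi(z/\ell)u_h\big).$$
The field $\mathcal Bf$ has trace $(f|_{\theta=0},0)$. Up to exponentially small cutoff terms,
$$\mathcal Bf-\sqrt\nu\,\mathcal Jf=\Big(f,\ \sqrt\nu\int_\theta^\infty\operatorname{div}_hf\Big)^{\sqrt\nu}.$$
The operator $\mathcal K_\ell$ is Kato's corrector [14]. It costs one conormal derivative, and its values are supported in a strip of width $O(\ell)$. If $U$ is tangent, the velocity of $(1-\mathcal K_\ell)U$ vanishes on $\partial\Omega$.

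**Time averaging.** Let $\langle f\rangle(t)=\int\varrho(s)f(t+hs)\,ds$, where $\varrho\in C_c^\infty(0,1)$, $\int\varrho=1$ and $h\ge\epsilon$. All the functions $(h\partial_t)^m\langle f\rangle$ obey the bounds of $f$, and $\|\langle f\rangle\|_{L^\infty_t}\lesssim h^{-1/2}\|f\|_{L^2_t}$. For a bounded bilinear map $\mathsf B$,
$$\langle\mathsf B(f,g)\rangle-\mathsf B(\langle f\rangle,\langle g\rangle)=\iint\varrho(s)\varrho(s')\,\mathsf B\big(f(t+hs)-f(t+hs'),\,g(t+hs)\big)\,ds\,ds' . \tag{3.1}$$
This is $O(h\|\partial_tf\|_{L^p_t}\|g\|_{L^\infty_t})$ in $L^p_t$. So are its $h\partial_t$ derivatives, which fall on the kernel. Each time we average, we halve $T$.

**Lemma 4.** *Let $\lambda\in\mathbb R$, $d=\min\{1,\operatorname{dist}(\lambda,\Sigma\setminus\{\lambda\})\}$ and $\mathcal R_\lambda=(i\lambda+L)^{-1}(1-\Pi_\lambda)$. Suppose that $n\gtrsim1+|\lambda|$ and $\|F\|_{H^m}\le n^m$ for $0\le m\le m_0$. Then $\mathcal R_\lambda F$ is tangent, and $\|\mathcal R_\lambda F\|_{H^m}\lesssim n^m/d$ for $0\le m\le m_0$.*

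*Proof.* The projection $\Pi_0$ consists of the mean and the Leray projection, so it is bounded on $H^m$. On its range, $\mathcal R_\lambda$ is a scalar of modulus at most $1/d$.

For tangent $X\perp\ker L$, regularity for the Neumann problem gives $\|X\|_{H^{m+1}}\lesssim\|LX\|_{H^m}$. This first shows that $\|\Pi_\lambda F\|_{H^m}\lesssim n^m$. For $F\perp\ker L$ and $X=\mathcal R_\lambda F$, the claim follows by induction from $\|X\|\le\|F\|/d$ and $LX=F-\Pi_\lambda F-i\lambda X$. ∎

### 3.2 The slow flow

By (F2), $v\in L^\infty_tH^{12}$ and $\partial_tv\in L^\infty_tH^{10}$. An underline denotes the trace at $z=0$, and for a velocity the horizontal part of that trace. The Prandtl problem is
$$(\partial_t-\mu_1\Delta_h-\mu_1\partial_\theta^2)w+\mathcal T(w)=0,\qquad w|_{\theta=0}=-\underline v, \tag{3.2}$$
$$\mathcal T(w)=(\underline v+w)\cdot\nabla_hw+w\cdot\nabla_h\underline v-\Big(\int_0^\theta\operatorname{div}_h(\underline v+w)\Big)\partial_\theta w .$$
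For profiles, write $\nabla=(\nabla_h,\partial_\theta)$ and
$$\|f\|_{\mathcal H^m}=\sum_{|\alpha|\le m}\big\|e^{(2-t/T)\theta^2}(\nabla_h,\theta\partial_\theta)^\alpha f\big\|,$$
$$\|f\|_*=\|\nabla f\|_{L^\infty_t\mathcal H^9}+\|(\partial_tf,\nabla^2f,T^{-1/2}\theta\nabla f)\|_{L^2_t\mathcal H^9}.$$
Integration by parts against the Gaussian weight gives $\|f\|_{\mathcal H^m}\lesssim\|\partial_\theta f\|_{\mathcal H^m}$ for decaying $f$.

Take any decaying $w(0)$ with $\nabla w(0)\in\mathcal H^9$ and the right trace, for example $-\chi(\theta)\underline v(0)$.

**Lemma 5.** *For small $T$, (3.2) has a solution with $\|w\|_*<\infty$.*

*Proof.* Let $f$ solve the heat equation with source $F$ and $f|_{\theta=0}=0$. Testing with $\partial_tf$ in $\mathcal H^0$ gives, in that norm,
$$\|\partial_tf\|^2+\frac{\mu_1}2\frac d{dt}\|\nabla f\|^2+\frac{\mu_1}T\|\theta\nabla f\|^2\le\big(\|F\|+8\mu_1\|\theta\nabla f\|\big)\|\partial_tf\| .$$
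Also $\|\nabla^2f\|\lesssim\|\Delta f\|+\|\theta\nabla f\|$. Horizontal derivatives commute with the equation, and $[\theta\partial_\theta,\partial_\theta^2]=-2\partial_\theta^2$. Induction on the number of derivatives $\theta\partial_\theta$ gives
$$\|f\|_*\lesssim\|\nabla f(0)\|_{\mathcal H^9}+\|F\|_{L^2_t\mathcal H^9},$$
uniformly for small $T$.

Both $w$ and $\int_0^\theta\operatorname{div}_hw$, with nine conormal derivatives, are bounded in $L^\infty_\theta L^2_{x_h}$ by $C\|\nabla w\|_{\mathcal H^9}$. By Leibniz' rule and $H^2(\mathbb T^2)\subset L^\infty$, on any fixed ball of $\|\cdot\|_*$,
$$\|\mathcal T(w)-\mathcal T(w')\|_{L^2_t\mathcal H^9}\lesssim\|(1+\theta)\nabla(w-w')\|_{L^2_t\mathcal H^9}\lesssim T^{1/2}\|w-w'\|_* .$$
Since $\underline v\in L^\infty_tH^{11}$ and $\partial_t\underline v\in L^\infty_tH^9$, the contraction principle applies to $w+\chi(\theta)\underline v$. ∎

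Next, use (F2) to find a tangent divergence-free $v'$, with $v'(0)=0$, such that $v^1=\mathcal Jw+v'$ solves
$$\partial_tv^1+v\cdot\nabla v^1+v^1\cdot\nabla v+\nabla\pi^1=\mu_1\Delta_hv^1 .$$
The force produced by $\mathcal Jw$ lies in $L^2_tH^8$. Hence $v',v^1\in L^\infty_tH^8$ and $\partial_tv',\partial_tv^1,\nabla\pi^1\in L^2_tH^6$. Pressures are taken with mean zero. None of these functions depends on $\epsilon$ or $\nu$.

Now **average $v,\pi,w,v',v^1,\pi^1$ at scale $h=\eta$**, keeping their names. This changes $v$ by $O(\eta)$ in $L^\infty_tH^{10}$. It preserves the boundary and divergence conditions. By (3.1) and (R2), it changes the equations only by negligible terms.

Derivatives $\epsilon\partial_t$ now cost nothing. Moreover, with seven conormal derivatives and Gaussian decay,
$$\sqrt\epsilon\,\partial_\theta^2w=O(1)\ \text{ in }L^\infty_tL^2,\qquad \epsilon\partial_t\partial_\theta w,\ \epsilon\partial_\theta^3w=O(1)\ \text{ in }L^2_tL^2. \tag{3.3}$$
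For the last bound, differentiate (3.2) in $\theta$ and average. The first bound also controls $\sqrt\epsilon\,\partial_\theta w$ in $L^\infty$, with five conormal derivatives.

Define
$$V^i=v+\sqrt\nu\,v^1,\qquad V^b=\mathcal Bw-\sqrt\nu\,\mathcal Jw,\qquad V=V^i+V^b-\sqrt\nu\,\mathcal K_{\sqrt\nu}v',$$
$$U^s=(\bar\sigma+\epsilon\pi+\epsilon\sqrt\nu\,\pi^1,\ V).$$
Then $V$ is divergence free and vanishes on $\partial\Omega$, and $U^s$ has a bounded jet. We claim that
$$\operatorname{Res}(U^s)\equiv0. \tag{3.4}$$
There are four kinds of terms.

* *Density.* The jet of $\epsilon\pi+\epsilon\sqrt\nu\,\pi^1$ is negligible. Its time derivative is $O(\epsilon+\epsilon\sqrt\nu/\eta)=O(\eta)$.
* *Kato term.* Its jet and its image under $\mathcal P$ are $O(\sqrt\nu)$ in $L^2_tL^\infty_zL^2_{x_h}$, on a strip of width $\sqrt\nu$. They are therefore $O(\nu^{3/4})$, and (R1) applies.
* *Interior terms.* The equations for $v$ and $v^1$ leave $\nu\,v^1\cdot\nabla v^1-\mu_1\nu\partial_z^2V^i=O(\nu)$.
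* *Layer terms.* These are $(\partial_t-\mu_1\Delta_\nu)V^b+(V^i+V^b)\cdot\nabla V^b+V^b\cdot\nabla V^i$. With $z=\sqrt\nu\,\theta$, Taylor's formula gives
$$V^i_h=\underline v+O(\sqrt\nu(1+\theta)),\qquad V_3^i+V_3^b=-\sqrt\nu\int_0^\theta\operatorname{div}_h(\underline v+w)+O(\nu(\theta+\theta^2)).$$
So the horizontal component is the left side of (3.2), plus $\sqrt\nu$ times a decaying profile. The vertical component is $\sqrt\nu$ times a decaying profile. Lemma 5 controls these profiles and their $\theta$-derivatives, so (R2) applies.

### 3.3 Correcting the acoustic modes

Put $r=9+r_0$. In this subsection the constants in $\equiv$ may grow like $|k|^r$ for one mode, and like $|k_j|^r|k_l|^r$ for a pair.

**The Stokes layer.** We follow [2, 1]. Let $\zeta_j=\sqrt{i\lambda_j/\mu_1}$, and set
$$\varphi_j=\Gamma_jk_3^{-2}\big(\tfrac{a_3}2-z\big)\partial_z\psi_j\quad(k_3\ne0),\qquad \varphi_j=\Gamma_j\,z(z-a_3)\psi_j\quad(k_3=0),$$
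$$T_j=\Big(\tfrac{i\Gamma_j}{\lambda_j}\psi_j-i\lambda_j\varphi_j,\ \nabla\varphi_j\Big),\qquad N_j^b=\delta\operatorname{rot}\big(\chi\,\zeta_j^{-1}e^{-\zeta_jz/\delta}\underline n_j\big),\qquad \tilde N_j=N_j+N_j^b+\delta T_j .$$
We have $(\Delta+\lambda_j^2)\varphi_j=2\Gamma_j\psi_j$, and hence $(i\lambda_j+L)T_j=\Gamma_jN_j$.

At $z=0$, the field $N_j^b$ equals $(-\underline n_j,\ \delta a_3\Gamma_j\psi_j/c_k)$, and $\nabla\varphi_j$ equals $(0,\,-a_3\Gamma_j\psi_j/c_k)$. So the velocity of $\tilde N_j$ vanishes there. By symmetry it also vanishes at $z=a_3$.

The jet of $\tilde N_j-N_j$ is bounded and negligible. Since $e_je^{-\zeta_jz/\delta}$ is annihilated by $\partial_t-\mu_1\nu\partial_z^2$,
$$\mathcal P(e_j\tilde N_j)\equiv e_j\big(\sqrt{\nu/\epsilon}\,\Gamma_jN_j-\mathcal V_0N_j\big). \tag{3.5}$$

**Interaction with the Prandtl layer.** Taylor's formula and (R2) give $B(V^b,N_j)\equiv(f_j^0,f_j,0)^{\sqrt\nu}$, where
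$$f_j^0=w\cdot\nabla_h\underline\psi_j,\qquad f_j=w\cdot\nabla_h\underline n_j+\underline n_j\cdot\nabla_hw-(\operatorname{div}_h\underline n_j)\,\theta\partial_\theta w .$$
Let $\mathbf e_3$ be the vertical unit vector, and define the velocities
$$Y_j=\tfrac i{\lambda_j}\mathcal Bf_j-\sqrt\nu\,\chi\Big(\int_0^{z/\sqrt\nu}f_j^0\Big)\mathbf e_3,\qquad Y_j^i=\tfrac i{\lambda_j}\mathcal Jf_j-\chi\Big(\int_0^\infty f_j^0\Big)\mathbf e_3 .$$
Then $Y_j$ is tangent, and $(i\lambda_j+L)(Y_j-\sqrt\nu\,Y_j^i)\equiv-(f_j^0,f_j,0)^{\sqrt\nu}$. Also $\epsilon(\partial_t-\mu_1\Delta_\nu)Y_j\equiv0$ by (3.3) and (R2). Hence
$$\mathcal P(\epsilon e_jY_j)+e_jB(V^b,N_j)\equiv e_j\big(\sqrt\nu\,(i\lambda_j+L)Y_j^i-\epsilon\mu_2\nabla\operatorname{div}Y_j\big). \tag{3.6}$$

**Nonresonant terms.** Put
$$F_j=B((\bar\sigma,V^i),N_j)-\mathcal V_0N_j+\sqrt\nu\,(i\lambda_j+L)Y_j^i, \tag{3.7}$$
$$X_j=-\mathcal R_{\lambda_j}F_j,\qquad X_{jl}=-\mathcal R_{\lambda_j+\lambda_l}F_{jl}.$$
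We have $\|F_j\|_{H^m}\lesssim|k|^{2+m}$ for $m\le7$. The same bound holds for $\partial_tF_j$ in $L^2_t$ when $m\le3$. Lemma 4 and (1.3) give
$$\|X_j\|_{H^m}\lesssim|k|^{r_0+2+m},\qquad \|X_{jl}\|_{H^m}\lesssim(|k_j||k_l|)^{r_0+1+m}\qquad(m\le7), \tag{3.8}$$
and the corresponding bound for $\partial_tX_j$. Thus $\epsilon(\partial_t-\mathcal V)X_j\equiv0$ and $\epsilon\mathcal VX_{jl}\equiv0$.

We restore the no-slip condition by setting
$$C_j=(1-\mathcal K_\delta)(X_j+Y_j),\qquad C_{jl}=(1-\mathcal K_\delta)X_{jl}.$$
The Kato terms are divergence free, so $\epsilon\mathcal P$ acts on them as $\epsilon\partial_t-\mu_1\epsilon\Delta_h-\mu_1(\delta\partial_z)^2$. To see that the result is negligible, distinguish two cases.

* If some $\delta\partial_z$ falls on $w$, the term is $O(\sqrt\epsilon\,\nu^{1/4})$ by Lemma 5 and (3.3).
* Otherwise the term is controlled in $L^\infty_zL^2_{x_h}$ and supported in a strip of width $O(\delta)$, so it is $O(\delta^{1/2})$.

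The second case uses seven derivatives in (3.8): two for $\mathcal P$, three for $\equiv$, one for $\mathcal K_\delta$ and one for $L^\infty_z$. This is the worst count, and it determines $r$.

Combining (3.5)–(3.7) and (R1), we obtain
$$\mathcal P\big(e_j(\tilde N_j+\epsilon C_j)\big)+e_jB(U^s,N_j)\equiv e_j\big(\sqrt{\nu/\epsilon}\,\Gamma_jN_j+\Pi_{\lambda_j}F_j-\epsilon\mu_2\nabla\operatorname{div}Y_j\big), \tag{3.9}$$
$$\mathcal P(\epsilon e_je_lC_{jl})+e_je_lF_{jl}\equiv e_je_l\,\Pi_{\lambda_j+\lambda_l}F_{jl}. \tag{3.10}$$

### 3.4 The amplitudes

We solve (1.4) twice, with the same data: once with $F_j^0$, and once with the $F_j$ of (3.7). We use the norms $\|W\|_{(m)}=\sum|k|^m|b_j|$, in the manner of [15]. By Cauchy–Schwarz, $\|W(0)\|_{(r)}<\infty$.

If $\lambda_j+\lambda_l=0$, then $\Pi_0F_{jl}=0$. Indeed, the velocity part of $2F_{jl}$ is the gradient $\nabla(n_j\cdot n_l+\beta\psi_j\psi_l)$, and its density part has integral $i(1-\beta)(\lambda_j+\lambda_l)\int\psi_j\psi_l$. So (1.4) is a system
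$$\dot b_j+d_jb_j=G_j(t,b),\qquad d_j=\tfrac12(\mu_1|k_h|^2+\mu_2|k|^2)+\sqrt{\nu/\epsilon}\,\Gamma_j,$$
in which $d_j$ collects $\Gamma_j$ and $\Pi_{\lambda_j}\mathcal V_0N_j$. Note that $|k|^2+|d_j|\lesssim\operatorname{Re}d_j$.

For a given $\lambda\ne0$, each horizontal wave number belongs to at most one mode of frequency $\lambda$. Hence $\|\Pi_\lambda F\|_{(0)}\lesssim|e^{-ik_h\cdot x_h}F|_2$ for any lattice vector $k_h$. This gives
$$\|\Pi_{\lambda_j}(F_j+\mathcal V_0N_j)\|_{(0)}\lesssim|k|+\sqrt\nu\,|k|^2,\qquad \|\Pi_{\lambda_j}(F_j-F_j^0)\|_{(0)}\lesssim(\eta+\sqrt\nu)|k|^2,$$
$$\|\Pi_{\lambda_j+\lambda_l}F_{jl}\|_{(0)}\lesssim|k_j|+|k_l| .$$
All modes in the range of $\Pi_\lambda$ have $|k|=|\lambda|$. Therefore
$$\|G\|_{(m)}\lesssim(1+\|W\|_{(m)})\|W\|_{(m+1)}+\sqrt\nu\,\|W\|_{(m+2)}\qquad(0\le m\le r),$$
with the corresponding bound for differences. For $F_j^0$ the last term is absent.

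Duhamel's formula, applied mode by mode, gives
$$\sup_t\|W\|_{(r)}+\int_0^T\sum_j\operatorname{Re}d_j\,|k|^r|b_j|\,dt\lesssim\|W(0)\|_{(r)}+\int_0^T\|G\|_{(r)}\,dt .$$
Moreover,
$$\int_0^T\|W\|_{(r+1)}\,dt\le T^{1/2}\Big(\sup_t\|W\|_{(r)}\int_0^T\|W\|_{(r+2)}\,dt\Big)^{1/2}.$$
For small $T$, and small $\nu$ in the case of (3.7), the contraction principle gives solutions $b^0$ and $b$. Both satisfy
$$\sup_t\|b\|_{(r)}+\int_0^T\Big(\sum_j\operatorname{Re}d_j\,|k|^r|b_j|+\|\dot b\|_{(r)}\Big)dt\lesssim1,\qquad \sup_t\|\dot b\|_{(r-2)}\lesssim1+\sqrt{\nu/\epsilon}. \tag{3.11}$$
The same estimates, applied to the difference, give $\sup_t\|b-b^0\|_{(r)}\lesssim\eta+\sqrt\nu$.

Since $|k|^{3/2}\operatorname{Re}d_j\gtrsim(1+\sqrt{\nu/\epsilon})|k_h|^2$ and $|b^0_j|\lesssim1$, (3.11) yields
$$\|\nabla_hU_{osc}\|_{L^2L^2}^2=\int_0^T\sum_j|k_h|^2|b_j^0|^2\,dt\lesssim\min\{1,\sqrt{\epsilon/\nu}\}.$$
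This is the last estimate in (a).

Finally, **average $b$ at scale $h=\epsilon$**, keeping its name. By (3.1) and (3.11), this changes $b$ and its equation by $O(\epsilon+\delta)$ in $\|\cdot\|_{(r-4)}$, uniformly in time. Derivatives $\epsilon\partial_t$ of $b$ now cost nothing.

### 3.5 Assembly

Put
$$(\tilde\sigma,u^a)=U^s+\sum_jb_je_j(\tilde N_j+\epsilon C_j)+\epsilon\sum_{j,l}b_jb_l\,e_je_l\,C_{jl},\qquad Y=\sum_jb_je_jY_j .$$
The series converge by (3.8) and (3.11), and $(\tilde\sigma,u^a)$ is $O(1)$ in $L^\infty_tH^6_{co}$. It is real, because the construction commutes with complex conjugation. Its velocity vanishes on $\partial\Omega$.

Its jet is bounded, and it differs from $U^s+\sum b_je_jN_j$ by a tangent field with negligible jet. By (R1), this difference can be ignored in $Q$. Sum (3.4), (3.9) and (3.10). The resonant terms cancel against $\sum\dot b_je_jN_j$ by (1.4). The terms in which $\dot b$ multiplies $\delta T_j$, $\epsilon C_j$ or $\epsilon C_{jl}$ are $O(\epsilon+\delta+\nu)$ by (3.11). We are left with
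$$\operatorname{Res}(\tilde\sigma,u^a)\equiv R^b-\epsilon\mu_2\nabla\operatorname{div}Y,\qquad R^b=\sum_j\dot b_je_jN_j^b .$$

We absorb the gradient into the pressure. Define $\sigma^a$ by
$$(1+\beta\epsilon\sigma^a)^2=(1+\beta\epsilon\tilde\sigma)^2+2\beta\mu_2\epsilon^3\operatorname{div}Y .$$
The pressure force in $\operatorname{Res}$ is $\nabla(1+\beta\epsilon\sigma)^2/(2\beta\epsilon^2)$, so the cancellation is exact.

The difference $\sigma^c=\sigma^a-\tilde\sigma$ is $\epsilon^2\operatorname{div}Y$ times a smooth function of $(\epsilon\tilde\sigma,\epsilon^3\operatorname{div}Y)$. It adds $\partial_t\sigma^c+u^a\cdot\nabla\sigma^c+\beta\sigma^c\operatorname{div}u^a$ to the density equation. This involves only conormal derivatives of $\sigma^c$ and is $O(\epsilon)$. Thus $U^a=(\sigma^a,u^a)$ is $O(1)$ in $L^\infty_tH^6_{co}$, and
$$R=\operatorname{Res}(U^a)\equiv R^b .$$

**Proof of (a).** The derivatives of $R^b$ that occur in (a) are $O(\delta^{1/2})$ in $L^1_tL^2$, by (3.11). This proves the residual bound.

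The difference $U^a-(\bar\sigma,v)-U_{osc}$, with the original unaveraged $v$, consists of two kinds of terms. The first kind are $O(\eta+\sqrt\nu)$ in $L^\infty$. The second are uniformly bounded, rapidly decaying layers of width at most $\sqrt\nu$. So its $L^p$ norm is $O(\epsilon+\nu^{1/(2p)})$.

**Proof of (b).** Let $\nu\ge\epsilon^3$. The function $U^a$ is smooth in time with values in $H^3$. Condition (H1) holds because $(\tilde\sigma,u^a)$ has a bounded jet, and $Z^\alpha\partial_z\sigma^c=O(\epsilon^2/\delta)=O(1)$ for $|\alpha|\le2$.

For (H2), the bound on $S_1$ is contained in (a). The terms of $S_2$ are handled as follows.

* We have $\epsilon R\equiv0$ by (3.11).
* Since $R^b$ is a pure velocity, $R_\sigma\equiv0$. This controls $\epsilon^2\partial_zR_\sigma$, because $\epsilon^2\le\delta$.
* In $\epsilon\mathcal Vu^a$, the term $\epsilon\Delta_hu^a$ is $O(\epsilon)$. The term $(\delta\partial_z)^2u^a$ is $O(\delta^{1/2})$ for the layers of width $\delta$, and $O(\epsilon)$ otherwise.
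* The only layer in $\operatorname{div}u^a$ is $\epsilon\operatorname{div}Y$, so $\epsilon\nabla\operatorname{div}u^a=O(\epsilon+\epsilon^2\nu^{-1/4})=O(\epsilon)$.

The last two items hold in $L^2_{t,x}$ with two conormal derivatives. So (H2) holds.

Finally,
$$\Lambda\eta\lesssim\epsilon^{1/4}+\nu^{1/2}+(\epsilon^3/\nu)^{3/4},$$
which tends to $0$ when $\nu=\epsilon^\kappa$ with $0<\kappa<3$. Theorem 2 applies and gives (b). ∎

## References

1. N. Masmoudi, C. Sun, C. Wang, Z. Zhang, *Incompressible and vanishing vertical viscosity limit for the compressible Navier–Stokes system with Dirichlet boundary conditions*, arXiv:2501.05063.
2. B. Desjardins, E. Grenier, P.-L. Lions, N. Masmoudi, *Incompressible limit for solutions of the isentropic Navier–Stokes equations with Dirichlet boundary conditions*, J. Math. Pures Appl. 78 (1999), 461–471.
3. N. Masmoudi, F. Rousset, C. Sun, *Uniform regularity for the compressible Navier–Stokes system with low Mach number in bounded domains*, arXiv:2106.06077.
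4. C. Sun, *Uniform regularity in the low Mach number and inviscid limits for the full Navier–Stokes system in domains with boundaries*, arXiv:2204.09799.
5. Y. Ou, P. Wang, *The anelastic approximation and convergence rate for the compressible Navier–Stokes equations with ill-prepared data in bounded domains*, arXiv:2611.02831.
6. X. Gu, S. Jiang, Q. Ju, Y. Ou, *Low Mach number limit of the full Navier–Stokes equations with no-slip boundary conditions and large temperature variations*, arXiv:2610.06567.
7. T. Tao, *Vanishing vertical viscosity limit of anisotropic Navier–Stokes equation with no-slip boundary condition*, J. Differential Equations 265 (2018).
8. A. Valli, *Periodic and stationary solutions for compressible Navier–Stokes equations via a stability method*, Ann. Scuola Norm. Sup. Pisa (4) 10 (1983), 607–647.
9. R. Temam, *On the Euler equations of incompressible perfect fluids*, J. Funct. Anal. 20 (1975), 32–43.
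10. J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, *Fluids with anisotropic viscosity*, M2AN 34 (2000), 315–335.
11. D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
12. A. Matsumura, T. Nishida, *Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids*, Comm. Math. Phys. 89 (1983), 445–464.
13. D. Bresch, B. Desjardins, *Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model*, Comm. Math. Phys. 238 (2003), 211–223.
14. T. Kato, *Remarks on zero viscosity limit for nonstationary Navier–Stokes flows with boundary*, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85–98.
15. Z. Lei, F. Lin, *Global mild solutions of Navier–Stokes equations*, Comm. Pure Appl. Math. 64 (2011), 1297–1304.
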